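# The leadership exponent beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary Gaussian leader is chased by $n$ independent stationary Gaussian pursuers. Molchan proved that the probability of leading up to time $T$ is $\exp\{-(1+o(1))T\log n/d\}$, under several spectral assumptions and for a restricted range of $(T,n)$. We remove the restriction on $(T,n)$ and all conditions on the leader's spectrum away from zero. Our main result determines the next term. It has order $T(\log n)^{1/(2+2H)}$, where $H$ is the local smoothness of the leader, and its coefficient does not depend on the dynamics of the pursuers. This gives a two-term expansion of the fractional Brownian pursuit exponent. For Brownian particles we determine the exponent up to a bounded error.

## 1. Results

Let $X,Y_1,Y_2,\dots$ be independent centered stationary Gaussian processes with continuous paths, and put
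$$p_{T,n}=P\{Y_i(t)\le X(t)\ \text{for all } 0\le t\le T,\ 1\le i\le n\}.$$
We write the covariance of $X$ as $r(t)=\frac1{2\pi}\int e^{i\lambda t}\rho(d\lambda)$. If $\rho(d\lambda)=S(\lambda)d\lambda$, we call $S$ the spectral density. Thus $S(0)=\int r$ when $r\in L^1$.

For independent standard fractional Brownian motions $B_0,\dots,B_n$ with Hurst index $H\in(0,1)$, put
$$P_{t,n}=P\{B_i(s)\le 1+B_0(s)\ \text{for all } 0\le s\le t,\ 1\le i\le n\}.$$
The pursuit exponent $\gamma_{n,H}=-\lim_{t\to\infty}\log P_{t,n}/\log t$ exists [4, 12].

### Previous results

Kesten [8] and Li and Shao [11] established $\gamma_{n,1/2}\sim\frac14\log n$; see also [10]. Li and Shao [12] proved that $\gamma_{n,H}$ has order $\log n$ and conjectured that
$$\gamma_{n,H}\sim \frac{\log n}{d_H},\qquad d_H=\frac{2\Gamma(1-H)\Gamma(2H)}{\Gamma(1+H)}.$$

Molchan [14, Theorem 1] proved $-\log p_{T,n}\sim T\log n/S(0)$ in the range $c\log T\le\log n\le CT$, $c>1$. For the leader he assumes that $r$ is integrable and Hölder, that $S$ is maximal at zero and has a monotone integrable majorant, and that $\log S$ is locally integrable. His pursuers have unit variance and finitely many correlation functions, which satisfy a nondegeneracy condition and have monotone integrable majorants. He deduces the Li–Shao asymptotics in a corresponding joint limit. He also remarks, omitting the proof, that the lower restriction on $n$ is unnecessary when $r\ge0$.

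These results concern only the leading order in $n$, and I know of no previous determination of a further term. The recent paper [1], which solves the case of three Brownian pursuers, also records only the leading order for large $n$. Related results for a single process above a fixed level are in [5, 6].

### New results

We use the following assumptions.

* **(P)** Each $Y_i$ has variance $1$ and a spectral density bounded by a common constant $D$, and $\sup_iE\max_{[0,1]}Y_i<\infty$.
* **(P+)** In addition, $E(Y_i(t)-Y_i(0))^2\le D|t|^{2\eta}$ for some $\eta>0$ and all $i,t$.
* **(L)** $\rho([-x,x])/(2x)\to d\in(0,\infty)$ as $x\downarrow0$.
* **(L+)** $X$ has a continuous, strictly positive spectral density with $S(\lambda)\sim c|\lambda|^{-1-2H}$ at infinity, for some $c,H>0$. We put $d=S(0)$.

**Theorem 1.** Under (P) and (L),
$$\frac{-\log p_{T,n}}{T\log n}\longrightarrow\frac1d\qquad\text{as }\min(T,n)\to\infty .$$

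Molchan's assumptions imply (P) and (L), so this contains his asymptotic formula.

For the second term, let $\xi_k,\xi_k'$ be independent standard normal variables and define
$$W_H(t)=\sqrt2\sum_{k\ge1}\frac{\xi_k\cos2\pi kt+\xi'_k\sin2\pi kt}{(2\pi k)^{H+1/2}},\qquad \Lambda(u)=-\log E\,e^{-u\max W_H}.$$
Under (L+), put
$$\omega(T)=1+\int_0^1|S(\lambda)-d|\min(T^2,\lambda^{-2})\,d\lambda .$$
Continuity of $S$ gives $\omega(T)=o(T)$. If $\int|t\,r(t)|dt<\infty$, then $\omega$ is bounded.

**Theorem 2 (main result).** For every $H>0$ the limit
$$\kappa_H=\lim_{u\to\infty}u^{-1/(1+H)}\Lambda(u)$$
exists in $(0,\infty)$. Assume (P+) and (L+), and put $K=\kappa_H(\sqrt{2c}/d)^{1/(1+H)}$. There is a constant $C$ such that, for every $\varepsilon>0$, all $n\ge n_0(\varepsilon)$ and all $T\ge1$,
$$\Big|-\log p_{T,n}-\frac{T\log n}{d}-KT(\log n)^{\frac1{2+2H}}\Big|\le\varepsilon T(\log n)^{\frac1{2+2H}}+C\omega(T)\log n. \tag{1}$$

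This identifies the second term whenever $T/\omega(T)\gg(\log n)^{1-1/(2+2H)}$, and in particular when $T\to\infty$ first.

**Corollary 3.** For $0<H<1$, as $n\to\infty$,
$$\gamma_{n,H}=\frac{\log n}{d_H}+(K_H+o(1))(\log n)^{\frac1{2+2H}},\qquad K_H=\kappa_H\Big(\frac{\sqrt{2\Gamma(2H+1)\sin\pi H}}{d_H}\Big)^{\frac1{1+H}}.$$
More precisely, (1) holds for all $t\ge1$ with $P_{t,n}$ in place of $p_{T,n}$ and with
$$T=\log t+\tfrac1{2H}\log\log n,\qquad d=d_H,\qquad K=K_H,\qquad \omega=1.$$

**Theorem 4.** Let $-\zeta=-2.338\ldots$ be the largest zero of the Airy function $\mathrm{Ai}$. Then
$$\gamma_{n,1/2}=\tfrac14\log n+2^{-4/3}\zeta\,(\log n)^{1/3}-\tfrac18\log\log n+O(1).$$

Comparing the last two results gives $\kappa_{1/2}=2^{-1/3}\zeta$. This agrees with the Airy law of $\max W_{1/2}$ found in [13]. We do not obtain a closed form for $\kappa_H$ when $H\ne1/2$.

**Sources of ideas.** Replacing the pursuers by a wall at height $\sqrt{2\log n}$ goes back to [8, 10]. Spectral splitting and capacity bounds are used in [5, 6, 14], and Lemma 6 is close to the smoothing lemma of [5]. The lower tail of $\max W_H$ was studied by path integrals and simulation in [7]. Airy corrections are familiar for Brownian motion above a deterministic curved wall [15].

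## 2. Two reductions

Throughout, $a=\sqrt{2\log n}$, $T\ge1$, and $z_-=\max(-z,0)$. The standard normal density and distribution function are $\varphi$ and $\Phi$.

We use Dudley's entropy bound, Fernique's theorem, log-concavity of Gaussian measures, and the following classical facts about a continuous centered Gaussian process $Z$ on a compact set (see [2]).

* *Šidák:* $P(\sup_{I\cup J}|Z|\le x)\ge P(\sup_I|Z|\le x)P(\sup_J|Z|\le x)$.
* *Slepian:* if all covariances are nonnegative, then $P(\sup_IZ\le x,\ \sup_JZ\le y)\ge P(\sup_IZ\le x)P(\sup_JZ\le y)$.
* *Anderson:* adding an independent process cannot increase $P(\sup|Z|\le x)$.
* *Concentration:* $\sup Z$ and $\sup|Z|$ each exceed their mean by $x$ with probability at most $\exp(-x^2/(2\sup\operatorname{Var}Z))$.
* *Shift inequality:* if $h$ has Cameron–Martin norm $\|h\|$, then $P(\sup|Z-h|\le\delta)\ge e^{-\|h\|^2/2}P(\sup|Z|\le\delta)$.

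In particular, if $h\ge1$ on $[0,T]$ and $y,\delta\ge0$, then
$$P(Z\ge y\text{ on }[0,T])\ge e^{-(y+\delta)^2\|h\|^2/2}\,P\big(\sup\nolimits_{[0,T]}|Z|\le\delta\big). \tag{2}$$

**A lower bound.** Let $0<\tau\le1$, $n\ge4$, and
$$b=\sup_iE\max_{[0,\tau]}Y_i+\sqrt{2\log(n/\tau)} .$$
By concentration, $P(\sup_{[0,\tau]}|Y_i|>b)\le2\tau/n$. By Šidák's inequality, all $n$ pursuers stay below $b$ on $[0,T]$ with probability at least $(1-2\tau/n)^{n\lceil T/\tau\rceil}\ge e^{-8T}$. Hence
$$p_{T,n}\ge e^{-8T}P(X\ge b\text{ on }[0,T]). \tag{3}$$

**An upper bound.** Put $V(x)=-\frac nD\log\Phi(x)$. This function is positive, decreasing and convex.

**Lemma 5.** Under (P), for every continuous function $f$ on $[0,T]$,
$$P(Y_i\le f\text{ on }[0,T]\text{ for all }i\le n)\le\exp\Big(-\int_0^TV(f(t))\,dt\Big).$$

*Proof.* We use the decoupling inequality of Chen, Dafnis and Paouris [3, Theorem 1(i)], whose stationary precursor is in [9]. It says that if a centered Gaussian vector $(Z_j)$ has covariance matrix at most $p\operatorname{diag}(\operatorname{Var}Z_j)$, then
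$$E\prod_j f_j(Z_j)\le\prod_j\big(Ef_j(Z_j)^p\big)^{1/p}$$
for all nonnegative measurable $f_j$.

Divide $[0,T]$ into intervals of equal length $\delta$. Let $Z_j$ and $x_j$ be the averages of $Y_i$ and $f$ over the $j$th interval. By Plancherel's identity the covariance matrix of $(Z_j)$ is at most $(D/\delta)I$. The common variance $s_\delta^2$ of the $Z_j$ tends to $1$ as $\delta\to0$. Thus
$$P(Y_i\le f\text{ on }[0,T])\le\prod_j\Phi(x_j/s_\delta)^{\delta s_\delta^2/D}.$$
Let $\delta\to0$ and multiply over $i$. ∎

## 3. Proof of Theorem 1

Put $\rho_T(A)=T\rho(A/T)$. By (L) and symmetry, $\rho_T$ converges vaguely to $d$ times Lebesgue measure. Also $\rho_T([-x,x])\le Cx$ for all $x$ and $T$. Therefore $v_T=\operatorname{Var}\int_0^TX$ satisfies
$$\frac{v_T}T=\frac1{2\pi}\int\frac{4\sin^2(x/2)}{x^2}\,\rho_T(dx)\longrightarrow d .$$

*Upper bound.* Let $\bar X=T^{-1}\int_0^TX$ and $b=(1-\varepsilon)a$, where $0<\varepsilon<1$. Lemma 5 and Jensen's inequality give
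$$p_{T,n}\le Ee^{-TV(\bar X)}\le e^{-b^2T^2/(2v_T)}+e^{-TV(b)}.$$
Since $V(b)/\log n\to\infty$, the lower limit of $-\log p_{T,n}/(T\log n)$ is at least $(1-\varepsilon)^2/d$.

*Lower bound.* Let $\nu_T$ minimize $\iint r(t-s)\nu(dt)\nu(ds)$ over probability measures on $[0,T]$, and call the minimum $\mathcal E_T$. Rescale $\nu_T$ to a measure $\sigma_T$ on $[0,1]$. Every sequence $T\to\infty$ has a subsequence along which $\sigma_T$ converges weakly to some $\sigma$. The Fourier transforms then converge locally uniformly, so
$$\liminf T\mathcal E_T=\liminf\frac1{2\pi}\int|\hat\sigma_T|^2d\rho_T\ge\frac d{2\pi}\int|\hat\sigma|^2\ge d .$$
The last step uses Plancherel and Cauchy–Schwarz on $[0,1]$.

Perturbing $\nu_T$ towards a point mass shows that $r*\nu_T\ge\mathcal E_T$ on $[0,T]$. So $h=r*\nu_T/\mathcal E_T$ is at least $1$ there, and $\|h\|^2=1/\mathcal E_T\le(1+o(1))T/d$.

Šidák's inequality gives $P(\sup_{[0,T]}|X|\le1)\ge e^{-CT}$. Now (3) with $\tau=1$ and (2) with $\delta=1$ yield
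$$-\log p_{T,n}\le CT+(1+o(1))\frac{(a+C)^2T}{2d}.\qquad∎$$

## 4. Periodic processes

Put
$$\alpha=1+2H,\qquad q=\frac1{1+H},\qquad M_\alpha(\lambda)=(1+\lambda^2)^{-\alpha/2}.$$
For $L>0$ and a function $0\le s(\lambda)\le C\lambda^{-\alpha}$ on $(0,\infty)$, let $\lambda_k=2\pi k/L$ and
$$U_{s,L}(t)=\sum_{k\ge1}\sqrt{2s(\lambda_k)/L}\,(\xi_k\cos\lambda_kt+\xi_k'\sin\lambda_kt).$$
This is a continuous stationary process on the circle $\mathbb R/L\mathbb Z$, and its integral over the circle is zero. For $\mu>0$ put
$$F(s)=F(s;L,\mu)=-\log E\exp(-\mu L\max U_{s,L}).$$
Rescaling time gives
$$F(A\lambda^{-\alpha})=\Lambda(\mu\sqrt A\,L^{1+H}). \tag{4}$$
The function $\Lambda$ is increasing and concave, with $\Lambda(0)=0$.

**Lemma 6 (averaging).** Let $U=U_{s,L}$. Let $\mathcal G$ be a $[0,1]$-valued functional on bounded measurable functions on the circle. Suppose it is log-concave, rotation invariant, and upper semicontinuous for uniform convergence. Then every bounded piecewise continuous $f$, with average $\bar f$, satisfies
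$$E\mathcal G(U+f)\le E\mathcal G(U+\bar f).$$

*Proof.* The map $f\mapsto E\mathcal G(U+f)$ is rotation invariant. It is log-concave by the Prékopa–Leindler inequality for Gaussian measures. So it does not decrease when $f$ is replaced by $N^{-1}\sum_{j=1}^Nf(\cdot+jL/N)$. These Riemann sums converge uniformly to $\bar f$. Apply the reverse Fatou lemma. ∎

Take for $\mathcal G$ the indicator of the nonnegative functions. Markov's inequality and the symmetry of $U$ give
$$P(U+f\ge0)\le P(\max(-U)\le\bar f)\le e^{\mu L\bar f-F(s)}. \tag{5}$$

**Lemma 7.** If $s_1\le s_2$, then $F(s_1)\le F(s_2)$. If also $s_1>0$ and $s_1(\lambda)=s_2(\lambda)$ for large $\lambda$, then
$$F(s_2)\le F(s_1)+\sum_{k\ge1}\log\frac{s_2(\lambda_k)}{s_1(\lambda_k)} .$$

*Proof.* Write $U_{s_2,L}$ as an independent sum of $U_{s_1,L}$ and $U_{s_2-s_1,L}$. Condition on the second summand, whose average is zero. The first inequality in (5) shows that $\max U_{s_2,L}$ stochastically dominates $\max U_{s_1,L}$.

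For the second claim, compare the densities of the finitely many Fourier coefficients that differ. This shows that the law of $U_{s_2,L}$ is at least $\prod_k s_1(\lambda_k)/s_2(\lambda_k)$ times the law of $U_{s_1,L}$. ∎

We pass between the line and the circle by two observations.

**(A)** Let $s\le CM_\alpha$ be a continuous spectral density whose covariance $r_s$ is supported in $[-1,1]$, and let $L\ge2$. Poisson summation gives
$$\sum_{j\in\mathbb Z}r_s(t+jL)=\frac1L\sum_{k\in\mathbb Z}s(\lambda_k)e^{i\lambda_kt}.$$
Hence, on $[0,L-1]$, the stationary process with density $s$ has the law of $\sqrt{s(0)/L}\,\xi_0+U_{s,L}$.

**(B)** For each $\varepsilon\in(0,1)$ there is a continuous spectral density $G$ with compactly supported covariance and $(1-\varepsilon)M_\alpha\le G\le M_\alpha$.

To see this, take an even Schwartz probability density $\psi$ with compactly supported Fourier transform, and put $\psi_x=x^{-1}\psi(\cdot/x)$. The ratio $M_\alpha(\lambda-y)/M_\alpha(\lambda)$ lies between $(1+|y|)^{-\alpha}$ and $(1+|y|)^\alpha$. So $(M_\alpha*\psi_x)/M_\alpha\to1$ uniformly as $x\downarrow0$. A constant multiple of $M_\alpha*\psi_x$ with small $x$ serves as $G$.

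**Lemma 8.** With constants depending only on $H$:

1. $C^{-1}u^q\le\Lambda(u)\le Cu^q$ for $u\ge1$.
2. If $Z$ is a centered stationary Gaussian process with spectral density at most $AM_\alpha$, then
$$-\log P\big(\sup\nolimits_{[0,T]}|Z|\le\delta\big)\le CT\big(1+(\sqrt A/\delta)^{1/H}\big).$$

*Proof.* For an integer $N\ge1$, let $W'=U_{s,1}$ with $s(\lambda)=\max(\lambda,2\pi N)^{-\alpha}$. Summing the Fourier series gives
$$\operatorname{Var}W'(0)\le CN^{-2H},\qquad E(W'(t)-W'(0))^2\le CN^{-2H}|Nt|^{\min(H,1)}.$$
Dudley's bound gives $E\sup_{[0,1/N]}|W'|\le CN^{-H}$. By the Markov and Šidák inequalities, $P(\sup|W'|\le2CN^{-H})\ge2^{-N}$. As in Lemma 7, the law of $W_H$ is at least $\prod_{k\le N}(k/N)^\alpha\ge e^{-\alpha N}$ times that of $W'$. Thus
$$-\log P(\sup|W_H|\le\delta)\le C(1+\delta^{-1/H}),\qquad\delta>0. \tag{6}$$
Taking $\delta=u^{q-1}$ gives the upper bound in part 1.

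For the lower bound, use Lemma 7 with $s_1=(2\pi N)^{-\alpha}\mathbf 1_{\lambda\le2\pi N}$ and $L=1$. At $m=2N+1$ equally spaced points, $U_{s_1,1}$ has the law of $\sigma(\xi_j-\bar\xi)_{j\le m}$. Here $\bar\xi$ is the sample mean and $\sigma^2=m(2\pi N)^{-\alpha}$. Since $\bar\xi$ is independent of the differences $\xi_j-\bar\xi$,
$$\tfrac12P\big(\max_j(\xi_j-\bar\xi)\le1\big)\le\Phi(1)^m .$$
Hence $e^{-\Lambda(u)}\le e^{-u\sigma}+2\Phi(1)^m$. Taking $N=\lceil u^q\rceil$ proves the bound for large $u$, and $\Lambda(1)>0$ covers the rest.

For part 2 we may take $A=1$. Rescaling the function in (B) gives a density $s$ with $M_\alpha\le s\le CM_\alpha$ and covariance supported in $[-1,1]$. Anderson's inequality and (A) with $L=2$ give
$$P\big(\sup\nolimits_{[0,1]}|Z|\le\delta\big)\ge P(|\xi_0|\le\delta/C)\,P(\sup|W_H|\le\delta/C).$$
Conclude by (6) and Šidák's inequality. ∎

## 5. Proof of Theorem 2

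Assume (P+) and (L+), and fix $\varepsilon\in(0,1/4)$. Constants $C$ do not depend on $\varepsilon,T,n$. Constants $C_\varepsilon,c_\varepsilon$ may depend on $\varepsilon$. We take $n\ge n_0(\varepsilon)$, with $n_0$ independent of $T$. Put
$$L=T+1,\qquad\mu=\frac ad,\qquad\Lambda_*=\Lambda(\mu\sqrt c\,L^{1+H}),\qquad\mathcal R=\varepsilon^{q/2}La^q+\omega(T)a^2.$$
Terms of size $C_\varepsilon L$ or $CL\log a$ are then at most $\mathcal R$.

For continuous $g\ge0$, let $p_{T,n}(g)$ be defined like $p_{T,n}$ with $X+g$ in place of $X$. We shall prove
$$-\log p_{T,n}\le\frac{a^2T}{2d}+\Lambda_*+C\mathcal R, \tag{7}$$
$$-\log p_{T,n}(g)\ge\frac{a^2T}{2d}+\Lambda_*-C\mathcal R-\mu\int_0^Tg. \tag{8}$$

### 5.1. Splitting off the high frequencies

With $G$ from (B) and a small $R>0$, define
$$S_1(\lambda)=(1-2\varepsilon)\,c\,R^\alpha G(R\lambda)\Big(1-\frac{\sin^2R\lambda}{(R\lambda)^2}\Big).$$
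Then $S_1\le(1-2\varepsilon)c\min(|\lambda|^{-\alpha},R^{\alpha+2}\lambda^2)$ and $\int S_1\le CR^{2H}$. The corresponding covariance is supported in $[-C_\varepsilon R,C_\varepsilon R]$.

By (L+), we can fix $R=R(\varepsilon)$ so small that this support lies in $[-1,1]$, the variance $\frac1{2\pi}\int S_1$ is at most $\varepsilon$, and
$$S_1\le\min\{(1-\varepsilon)S,\ \varepsilon\lambda^2,\ c|\lambda|^{-\alpha}\}. \tag{9}$$
The behavior of $S_1$ at zero and infinity also gives, for some $c_\varepsilon>0$,
$$S_1\ge\min\{(1-3\varepsilon)c|\lambda|^{-\alpha},\ c_\varepsilon\lambda^2\}. \tag{10}$$

Since $S_1(0)=0$, observation (A) lets us write
$$X=U+X_2\quad\text{on }[0,T].$$
Here $U=U_{S_1,L}$ has variance at most $\varepsilon$, and $X_2$ is an independent stationary process with density $S_2=S-S_1$.

Put $F=F(S_1;L,\mu)$. By (4), (9) and Lemmas 7 and 8, $F\le\Lambda_*\le CLa^q$. By (10), Lemma 7 and concavity of $\Lambda$,
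$$F\ge(1-3\varepsilon)\Lambda_*-\sum_{k\ge1}\log_+(C_\varepsilon\lambda_k^{-\alpha-2}).$$
The summand is a decreasing integrable function of $\lambda_k$, so the sum is at most $C_\varepsilon L$. Therefore
$$F\le CLa^q,\qquad|F-\Lambda_*|\le C\mathcal R. \tag{11}$$

### 5.2. Proof of (7)

Use (3) with $\tau=a^{-1/\eta}$. By (P+) and Dudley's bound, $E\max_{[0,\tau]}Y_i\le C/a$. Thus $0\le b-a\le C(\log a)/a$.

Let $\phi$ be a fixed smooth probability density supported in $[-1,1]$, and let $h=\mathbf 1_{[-1,T+1]}*\phi$. Then $h=1$ on $[0,T]$, $\int h^2\le T+4$, and $|\hat h|\le3|\hat\phi|\min(T,|\lambda|^{-1})$. By (9),
$$\frac1{S_2}=\frac1S+\frac{S_1}{SS_2}\le\frac1d+\Big|\frac1S-\frac1d\Big|+\frac{\lambda^2}{S^2}.$$
The function $1/S$ grows polynomially and $\hat\phi$ decays rapidly. So the Cameron–Martin norm of $h$ for $X_2$ satisfies
$$\|h\|^2=\frac1{2\pi}\int\frac{|\hat h|^2}{S_2}\le\frac Ld+C\omega(T). \tag{12}$$

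By (10) and (L+), $S_2\le C\varepsilon M_\alpha+C_\varepsilon M_{\alpha+2}$. Take $\delta=\varepsilon^{q/2}a^{q-1}$. Apply Anderson's inequality, and then Lemma 8(2) with radius $\delta/2$ to each of the two independent components (with indices $H$ and $H+1$). Since $1-q=qH$, this gives
$$-\log P\big(\sup\nolimits_{[0,T]}|X_2|\le\delta\big)\le CT(1+\varepsilon^{q/2}a^q)+C_\varepsilon Ta^{qH/(H+1)}\le C\mathcal R .$$

Let $m=\max(-U)\ge0$. If $X_2\ge b+m$ on $[0,T]$, then $X\ge b$ there. Conditioning on $U$ and using (2) and (3),
$$p_{T,n}\ge e^{-C\mathcal R}\,E\exp\big(-\tfrac12\|h\|^2(b+m+\delta)^2\big).$$
On $\{m\le1\}$ we have $(b+m+\delta)^2\le a^2+2am+2a\delta+C\log a$. By (12), on this event,
$$\tfrac12\|h\|^2(b+m+\delta)^2\le\frac{a^2T}{2d}+\mu Lm+C\mathcal R .$$
Finally, (11) and $q<1$ give
$$E[e^{-\mu Lm};\,m\le1]\ge e^{-F}-e^{-\mu L}\ge\tfrac12e^{-F}.$$
Together with (11), this proves (7).

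### 5.3. Proof of (8)

**Step 1: exponential tilting.** Put $\beta=\frac12\min(H,1)$ and $J=3+2/\beta$. Now let
$$b=\sqrt{a^2-2J\log a},\qquad\Theta=-V'(b).$$
Then $\Theta\ge n\varphi(b)/D=a^J/(D\sqrt{2\pi})$, so $\Theta-\mu\ge a^{2+2/\beta}$. Since $V$ is convex and positive, $V(x)\ge\Theta(x-b)_-$.

Define the convex function $w(z)=\mu z+\Theta z_-$. It satisfies
$$w(z)\ge\mu z,\qquad w(z)\ge a^{2+2/\beta}z_-\ge0. \tag{13}$$
By Lemma 5,
$$p_{T,n}(g)\le E\Big[e^{\mu\int_0^T(X+g-b)}\,e^{-\int_0^Tw(X+g-b)}\Big].$$
Changing the measure by the density $\exp(\mu\int_0^TX-\mu^2v_T/2)$ shifts $X$ by a deterministic continuous function. After this change, write $X=U+X_2$ and condition on $X_2$. We obtain
$$p_{T,n}(g)\le\exp\Big(\mu\int_0^Tg-\mu bT+\tfrac12\mu^2v_T\Big)\,Q,\qquad Q=\sup_{f\in C[0,T]}Ee^{-\int_0^Tw(U+f)} .$$
The spectral formula for $v_T$ gives $|v_T-dT|\le C\omega(T)$. Also $a(a-b)\le2J\log a$. Hence
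$$\mu bT-\tfrac12\mu^2v_T\ge \frac{a^2T}{2d}-C\mathcal R.$$
By (11), it remains to prove
$$Q\le e^{-F+C\mathcal R}. \tag{14}$$

**Step 2: closing the circle.** Let $j=E\sup_{[T,L]}|U|+\sqrt{2\varepsilon F}$. By concentration, $\sup_{[T,L]}|U|\le j$ outside an event of probability at most $e^{-F}$.

Extend $f$ to the circle by the value $j$ on $(T,L)$. Outside the exceptional event, $0\le U+f\le2j$ on that arc, so $\int_T^Lw(U+f)\le2\mu j$. Lemma 6, applied to $\mathcal G(z)=\exp(-\int_0^Lw(z))$, gives
$$Q\le e^{-F}+e^{2\mu j}\sup_{y\in\mathbb R}Ee^{-\int_0^Lw(U+y)}. \tag{15}$$
By (A), the law of $U$ on a unit interval does not depend on $L$. Hence $2\mu j\le C_\varepsilon a+\mu^2+2\varepsilon F\le C\mathcal R$.

**Step 3: regularity.** Divide the circle into $N=\lfloor L\rfloor$ half-open arcs $I_k$ of equal length, which lies in $[1,2]$. Let $A_k$ be the $\beta$-Hölder seminorm of $U$ on $I_k$.

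Since $\int|\lambda|^{3\beta}S_1<\infty$, we have $E(U(t)-U(0))^2\le C|t|^{3\beta}$ for $|t|\le1$. Kolmogorov's criterion and Fernique's theorem give $Ee^{3A_k}\le C_\varepsilon$, uniformly in $L$.

The covariance of $U$ vanishes at circular distance at least $1$. Colour the arcs with three colours so that adjacent arcs differ. Within a colour class the $A_k$ are then independent. Hölder's inequality gives $Ee^{\sum A_k}\le e^{C_\varepsilon L}$, so
$$P\Big(\sum_kA_k>aL\Big)\le e^{-(a-C_\varepsilon)L}. \tag{16}$$

**Step 4: from the penalty to a hard wall.** Fix $y$, and put $z=U+y$ and $\tau=a^{-2/\beta}$. We split $Ee^{-\int_0^Lw(z)}$ into three parts.

The event in (16) contributes at most its probability, because $w\ge0$. The event $\int_0^Lz_->\tau L/a$ contributes at most $e^{-aL}$, by (13).

On the remaining event, averaging over subintervals of length $\tau$ gives
$$\sum_k\sup_{I_k}z_-\le\frac1\tau\int_0^Lz_-+\tau^\beta\sum_kA_k\le\frac{2L}a .$$
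The nonnegative integers $n_k=\lceil a\sup_{I_k}z_-\rceil$ therefore have sum at most $3L$. There are at most $2^{4L}$ integer vectors with this property. So $U+y+f\ge0$ for one of at most $2^{4L}$ deterministic functions
$$f=a^{-1}\sum_kn_k\mathbf 1_{I_k},\qquad \bar f\le6/a.$$
Moreover $\int_0^Lw(z)\ge\mu Ly$, by (13) and $\int_0^LU=0$. By (5) and a union bound, the remaining event contributes at most
$$e^{-\mu Ly}\cdot2^{4L}\cdot e^{\mu L(y+6/a)-F}\le e^{CL-F}.$$
Since $F\le CLa^q$ with $q<1$, each of the first two contributions is at most $e^{-F}$. The supremum in (15) is thus at most $3e^{CL-F}$. This proves (14), and hence (8).

### 5.4. Existence of $\kappa_H$ and conclusion

Apply (7), and (8) with $g=0$, to one particular model: $S=M_\alpha$, so that $c=d=1$, with Ornstein–Uhlenbeck pursuers. The leader's covariance is positive, because $M_\alpha$ is a positive mixture of the functions $e^{-x\lambda^2}$. So the field $Y_i(t)-X(t)$ has nonnegative covariances.

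Slepian's inequality gives $p_{T+T',n}\ge p_{T,n}p_{T',n}$. Hence $\theta_n=-\lim_{T\to\infty}T^{-1}\log p_{T,n}$ exists.

Fix $n\ge n_0(\varepsilon)$. With $u=aL^{1+H}$ we have $\Lambda_*/(La^q)=\Lambda(u)/u^q$. Divide (7) and (8) by $La^q$ and let $T\to\infty$. Both the lower and the upper limit of $\Lambda(u)/u^q$ lie within $C\varepsilon^{q/2}$ of the single number $(\theta_n-a^2/2)/a^q$. Since $\varepsilon$ is arbitrary, they coincide. Lemma 8 gives $0<\kappa_H<\infty$.

Return to a general model. As $n\to\infty$, uniformly in $T\ge1$,
$$\Lambda_*=(\kappa_H+o(1))L(\mu\sqrt c)^q=(K+o(1))L(\log n)^{q/2}.$$
Substituting this into (7) and (8) and renaming $\varepsilon$ proves (1). ∎

## 6. Proof of Corollary 3

The processes $e^{-Hu}B_i(e^u)$ are stationary with covariance
$$r_H(u)=\cosh Hu-\tfrac12\big(2\sinh(|u|/2)\big)^{2H}.$$
This function decays exponentially, and $1-r_H(u)\sim|u|^{2H}/2$ at zero. Its spectral density is
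$$S(\lambda)=d_H\cosh(\pi\lambda)\,\frac{|\Gamma(-H+i\lambda)|^2}{\Gamma(-H)^2};$$
see [14, proof of Corollary 3]. By Stirling's formula, (L+) holds with
$$c=\pi d_H/\Gamma(-H)^2=\Gamma(2H+1)\sin\pi H.$$
Also (P+) holds and $\omega$ is bounded.

Let $t_0=(2a)^{-1/H}$ and $T'=\log(t/t_0)=T+O(1)$. By scaling and concentration, the probability of capture before $t_0$ is at most
$$nP\big(\sqrt2\max\nolimits_{[0,1]}B_0>2a\big)=n^{-1+o(1)}.$$
The field $B_i(s)-B_0(s)$, $s\ge0$, has nonnegative covariances. Slepian's inequality therefore gives $P_{t,n}\ge\frac12p_{T',n}$ for large $n$.

In the other direction, keep only the times $s=t_0e^u$ with $0\le u\le T'$. This gives $P_{t,n}\le p_{T',n}(g)$ with $g(u)=2ae^{-Hu}$. Here $\mu\int g=O(\log n)$.

The uniform estimate now follows from (7), (8) and Section 5.4. Dividing it by $\log t$ and letting $t\to\infty$ gives the expansion of $\gamma_{n,H}$. ∎

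## 7. Proof of Theorem 4

Let $\Omega=\{x\in\mathbb R^{n+1}:x_0>x_*\}$, where $x_*=\max_{1\le i\le n}x_i$. By [4], $2\gamma_{n,1/2}$ is the degree of the positive homogeneous harmonic function on $\Omega$ that vanishes on $\partial\Omega$. This function is a positive Dirichlet eigenfunction of $-\Delta+x\cdot\nabla$ with eigenvalue $2\gamma_{n,1/2}$, so it is the ground state. Hence
$$2\gamma_{n,1/2}=\inf_u\frac{\int|\nabla u|^2}{\int u^2}.$$
The integrals are with respect to standard Gaussian measure, and $u$ ranges over Sobolev functions vanishing outside $\Omega$. Smooth functions with compact support in $\Omega$ give the same infimum.

Let $b$ be the large root of $n\varphi(b)=4b$, and let $k=(b/2)^{1/3}$. Then
$$b^2=2\log n-\log\log n+O(1),\qquad k^2=(\tfrac12\log n)^{1/3}+o(1).$$
Substitute $x_0=b+y$ and $u=\psi/\sqrt{\varphi(x_0)}$. Write $E$ for Gaussian integration over $x_1,\dots,x_n$. Integration by parts gives
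$$2\gamma_{n,1/2}=\frac{b^2}4-\frac12+\inf_\psi\frac{\mathcal Q(\psi)}{E\int\psi^2dy},\qquad\mathcal Q(\psi)=E\int\Big(|\nabla\psi|^2+\big(k^3y+\tfrac{y^2}4\big)\psi^2\Big)dy .$$
It suffices to show that this infimum is $\zeta k^2+O(1)$.

**Upper bound.** Let $v(y)$ be $\mathrm{Ai}(ky-\zeta)\mathbf 1_{y>0}$, normalized in $L^2(dy)$. Airy's equation and scaling give
$$\int(v'^2+k^3yv^2)=\zeta k^2,\qquad\int y^2v^2=O(k^{-2}),\qquad|v'|\le C\sqrt b,\qquad|v(y)|\le C\sqrt b\,|y|.$$
Take $\psi=v(y)\min\{1,\,b(b+y-x_*)_+\}$, which vanishes outside $\Omega$.

Put $Z=(x_*-b)_++1/b$. For $y>Z$ we have $\psi=v$. For $0<y\le Z$ we have $|\nabla\psi|^2\le C(b+b^3y^2)$. For $s\ge0$,
$$P\big(b(x_*-b)>s\big)\le n\varphi(b+s/b)/b\le4e^{-s},$$
so each moment of $bZ$ is bounded in $n$. Consequently
$$\mathcal Q(\psi)\le\zeta k^2+O(k^{-2})+CE[bZ+(bZ)^3]=\zeta k^2+O(1),$$
$$E\int\psi^2dy\ge1-Cb\,EZ^3=1-O(b^{-2}).$$
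This proves the upper bound.

**Lower bound.** First let $f$ be a smooth function on $\mathbb R$ vanishing on $[b,\infty)$, with $\mathcal D=\int f'^2\varphi<\infty$. For $0\le x\le b$, Cauchy–Schwarz gives
$$f(x)^2\le\mathcal D\int_0^b\frac{ds}{\varphi(s)}\le\frac{2\mathcal D}{b\varphi(b)} .$$
The Gaussian Poincaré inequality and odd reflection give $\int_{-\infty}^0(f-f(0))^2\varphi\le\mathcal D$. Therefore
$$\int f^2\varphi\le\Big(2+\frac3{b\varphi(b)}\Big)\mathcal D\le\frac{4\mathcal D}{b\varphi(b)}=\frac n{b^2}\,\mathcal D. \tag{17}$$

Now let $\psi$ be smooth with compact support in $\Omega$. For $y\le0$, it vanishes whenever some $x_i\ge b$ with $i\ge1$. Applying (17) in each of these $n$ coordinates and summing gives
$$E\sum_{i\ge1}(\partial_i\psi)^2\ge b^2E\psi^2\qquad(y\le0).$$
Also $k^3y+y^2/4\ge-b^2/4$. Writing $\psi'=\partial_y\psi$, we obtain
$$\mathcal Q(\psi)\ge E\int_{-\infty}^0\big(\psi'^2+\tfrac34b^2\psi^2\big)dy+E\int_0^\infty(\psi'^2+k^3y\psi^2)\,dy .$$

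Fix $x_1,\dots,x_n$. Since $\psi'^2+\frac14b^2\psi^2\ge\frac b2(\psi^2)'$, the first integral is at least
$$\tfrac b2\psi(0)^2+\tfrac{b^2}2\int_{-\infty}^0\psi^2. \tag{18}$$

For the second integral, let $\chi(y)=\mathrm{Ai}(k(y+2/b)-\zeta)$. This function is positive on $[0,\infty)$ and solves $-\chi''+k^3y\chi=(\zeta k^2-1)\chi$. It vanishes at $-2/b$ and is concave on $[-2/b,0]$ for large $b$, so $\chi'(0)/\chi(0)\le b/2$. Expanding $\int_0^\infty(\psi'-\psi\chi'/\chi)^2\ge0$ and integrating by parts gives
$$\int_0^\infty(\psi'^2+k^3y\psi^2)\ge(\zeta k^2-1)\int_0^\infty\psi^2-\tfrac b2\psi(0)^2. \tag{19}$$

The boundary terms in (18) and (19) cancel. For large $n$ we have $b^2/2\ge\zeta k^2$, so $\mathcal Q(\psi)\ge(\zeta k^2-1)E\int\psi^2dy$. ∎
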